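# One-sided composite cavity on an optical nanofiber with exponentially small scattering loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We design a one-sided composite cavity on an optical nanofiber (ONF) by modulating the pitch of an external silica grating. Under a stated condition on the band structure of the uniform grating, we prove from the full vector Maxwell equations that radiation loss is exponentially small in the modulation length, with explicit constants. For the fiber and slats of an existing device, the bound corresponds to a scattering-limited quality factor above $10^9$, compared with 8680 for that device. Combined with coupled-mode theory, it gives a one-sided channeling efficiency above 0.99 for the ideal structure, compared with 0.673.

---

Cavity quantum electrodynamics (QED) provides a route to deterministic single-photon sources and quantum network nodes. Many protocols need a one-sided cavity, from which the photon leaves through a single port. Cavities on an optical nanofiber (ONF) are attractive because that port is already a fiber mode. In the composite method, the cavity is formed by touching an external grating to the ONF, so it can be aligned to an emitter after the emitter is deposited [1].

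Yalla, Shafi, Nayak, and Hakuta realized a one-sided composite cavity with an asymmetric defect-mode grating [2]. Their simulations gave a one-sided channeling efficiency $\eta=0.673$ and a scattering-limited quality factor $Q_{sc}=8680$. Later numerical designs reached $\eta=0.80$ and $Q_{sc}=19354$ on a nanocapillary fiber [3], and $\eta=0.86$ on a slotted ONF [4]. About 0.90 has been calculated for a diamond nanowire with a Bragg grating coupled to an optical nanowire [5]. Intrinsic quality factors up to $4.2\times10^7$ have been measured on ablated ONFs, but with cavity lengths of millimeters [6].

Scattering limits the short ONF cavities. Smooth confinement is a known remedy [7,8], and Ref. 2 suggests apodization. Pitch modulation is also familiar from distributed-feedback lasers [9]. For silicon nanobeams, Quan and Lončar found numerically that the quality factor grows exponentially with taper length [8]. Those Fourier arguments and simulations do not, however, bound the loss of the exact field. This matters for a composite cavity, whose slats have a large index contrast and bring the radiation continuum close to the guided mode.

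In this letter, we derive such a bound to all orders in both the index contrast and the pitch modulation. It covers the cavity and its output coupler together. We apply it to a closed-form design and obtain $\eta>0.99$. The loss bound is a theorem. The mode length and linewidth, which need only modest accuracy, come from coupled-mode theory calibrated against Ref. 2. We report no new experiment or simulation.

We begin with the design. As in Ref. 2, the ONF diameter is 510 nm, the grating period is $\Lambda=252$ nm, and the duty cycle is 20%. We take the silica index as $n=1.457$ and the stop-band center $\omega_0$ at a wavelength of 640 nm. We consider the mirror-symmetry class of the $y$-mode, polarized along the slats. The slats are assumed deep enough, or undercut, so that the substrate can be omitted.

The grating has no defect. Instead, each slat edge at position $\zeta$ in the uniform grating is moved to $z(\zeta)$, where

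$$
\frac{dz}{d\zeta}=e^{s(\zeta)},\qquad
s(\zeta)=-s_0\left[\operatorname{sech}\frac{\zeta}{w}+\Phi\!\left(-\frac{\zeta+L}{\sigma}\right)\right],
\tag{1}
$$

$$
s_0=\frac{\Lambda}{\pi}\left(q+\frac1{2w}\right),\qquad \sigma=\frac{\pi w}{4}.
$$

Here $q$ is the Bragg coupling constant and $\Phi$ is the standard normal distribution function. We take $w\ge2/q$ and $L\ge2w$. The first term in Eq. (1) forms the cavity. The second moves the stop band above $\omega_0$ on the left and opens the output port. The right side remains a mirror. The period changes by at most 1.3 nm.

The forward and backward envelopes obey the coupled-mode equations [10]

$$
F'=iDF+iqB,\qquad B'=-iDB-iqF,\qquad D=\frac{\omega-\omega_0}{v}+\frac{\pi s}{\Lambda},
\tag{2}
$$

where $v$ is the group velocity. With $F=B^*=\sqrt I\,e^{i\psi/2}$, they become $\psi'/2=D+q\cos\psi$ and $I'/I=2q\sin\psi$. For $L\to\infty$ and $\omega=\omega_0$, substitution verifies the solution

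$$
\cos\psi=\operatorname{sech}\frac\zeta w,\qquad \sin\psi=-\tanh\frac\zeta w,\qquad I=\operatorname{sech}^{2qw}\frac\zeta w .
\tag{3}
$$

This is the known zero mode of the Dirac equation in a sech potential [11]. Its length $l=\int I\,d\zeta$ equals $4w/3$ for $qw=2$ and $16w/15$ for $qw=3$. The emitter sits at the central antinode, at the same point of the fiber circumference as in Ref. 2.

The distance $L$ tunes the linewidth continuously. The tunneling estimate is $\kappa\approx(v/2\pi w)e^{-S}$, where $S=2\int(q^2-D^2)^{1/2}d\zeta$ is taken across the left barrier. For $L=2.4w$, we have $S\approx4.6$ at $qw=2$ and $S\approx8.4$ at $qw=3$. The step changes the mode only slightly. It is below $0.04s_0$ in the region $|\zeta|<w$, which holds at least 92% of the energy of Eq. (3).

Next we fix the parameters from Ref. 2. Let $g$ be the emitter–cavity coupling and $\Gamma$ the emission rate into non-cavity modes. Let $\kappa_{in}$ be the part of $\kappa$ that feeds the port. On resonance, the emitter and cavity amplitudes obey

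$$
\dot c_1=-\tfrac12\Gamma c_1-gc_2,\qquad \dot c_2=gc_1-\tfrac12\kappa c_2,
\tag{4}
$$

with $c_1(0)=1$ and $c_2(0)=0$. Integrating the derivatives of $c_1^2$, $c_2^2$, and $c_1c_2$ over time gives the standard efficiency [12]

$$
\eta_0=\kappa_{in}\int_0^\infty c_2^2\,dt=\frac{\kappa_{in}}{\kappa+\Gamma}\,\frac{W}{W+\kappa},\qquad W=\frac{4g^2}{\Gamma}.
\tag{5}
$$

The classical dipole of Ref. 2 corresponds to $\Gamma\to0$ at fixed $W$. The reported values $\eta=0.673$, $\kappa/2\pi=250$ GHz, and scattering rate $\kappa_{sc}/2\pi=54$ GHz give $W/2\pi=1516$ GHz. With these values of $W$ and $\kappa_{sc}$, no choice of $\kappa_{in}$ raises Eq. (5) above 0.69.

We set $1/q=22\ \mu$m, the effective length quoted in Ref. 2, and $v=c/1.55$. A uniform mirror of $N_j$ slats has amplitude reflectivity $r_j=\tanh(qN_j\Lambda)$ and penetration depth $r_j/2q$. It therefore contributes $2vq\ln(1/r_j)/(r_{in}+r_{out})$ to $\kappa$. Table I shows that these parameters reproduce the published simulations within 7%.

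**Table I.** Coupled-mode values, including $\kappa_{sc}$, and the simulations of Ref. 2. The one-sided entries use $r_{out}=1$.

| Quantity | Coupled-mode | Ref. 2 |
|---|---|---|
| $\kappa/2\pi$ [GHz], $N_{in}=100$ | 367 | 365 |
| $\kappa/2\pi$ [GHz], $N_{in}=120$ | 245 | 250 |
| $\kappa/2\pi$ [GHz], $N_{in}=180$ | 100 | 107 |
| $\kappa/2\pi$ [GHz], $N_{in}=220$ | 72 | 73 |
| $\eta$ per side, $N_{in}=N_{out}=150$ | 0.336 | 0.325 |

The quantity $W$ scales as $1/l$, and the optimum cavity of Ref. 2 has $l=(1+r_{in})/2q=20.7\ \mu$m. Our design thus has $W/2\pi\approx535$ GHz for $w=44\ \mu$m and 446 GHz for $w=66\ \mu$m. We use only 350 GHz and 290 GHz below. This allows the product of mode length and background emission rate to be 50% larger than estimated. The corresponding linewidths at $L=2.4w$ are about 1 GHz and 20 MHz.

Equation (2) contains no radiation loss, so we now turn to the full Maxwell equations. Let $\epsilon(x,y,\zeta)$ be the real permittivity of the *uniform* composite. The stretch in Eq. (1) leaves the fiber unchanged and can be moved into the material tensors [13]. In Gaussian units, define

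$$
\tilde{\mathbf E}=(E_x,E_y,e^sE_z),\qquad \tilde{\mathbf H}=(H_x,H_y,e^sH_z),\qquad u=(\sqrt\epsilon\,\tilde{\mathbf E},\tilde{\mathbf H}).
$$

Since $\partial_z=e^{-s}\partial_\zeta$, the Maxwell equations of the modulated structure are exactly

$$
iM\dot u=Au,\qquad
A=c\begin{pmatrix}0&i\epsilon^{-1/2}\nabla\times\\-i\nabla\times\epsilon^{-1/2}&0\end{pmatrix},\qquad M=e^{s\Sigma},
\tag{6}
$$

with $\Sigma=\operatorname{diag}(1,1,-1,1,1,-1)$. The self-adjoint periodic operator $A$ contains all the slats, and the modulation appears only in $M$. We write $\|u\|$ for the $L^2$ norm and $\|u\|_M=\langle u,Mu\rangle^{1/2}$ for the energy norm. The generator $\mathcal H=M^{-1}A$ is self-adjoint in the energy inner product.

The operator $A$ conserves the Bloch wave number $k$. Let $p$ be the distance of $k$ from the zone edge $\pi/\Lambda$, modulo $2\pi/\Lambda$. We need one property of the uniform grating.

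*Band condition.* Within $|\omega-\omega_0|<\Omega$, the operator $A$ has no spectrum for $p_1<p\le p_2$, and has only the two fundamental guided bands for $p\le p_1$.

Thus an empty interval of wave numbers separates the guided light from all radiation at nearby frequencies. No complete band gap is required.

Let $\Pi$ project onto $p\le p_2$. On its range, $\mathcal H_1=(\Pi M\Pi)^{-1}A$ is self-adjoint in the energy inner product. Let $\mathcal G$ be its spectral subspace for $|\omega-\omega_0|\le b$. Write $s=\int\hat s(\xi)e^{i\xi\zeta}d\xi$ and, for any $\sigma>0$, define

$$
\rho=\sup|s|+\int|\hat s(\xi)|\left(e^{\sigma|\xi|}-1\right)d\xi,\qquad m=e^\rho-1,\qquad
\theta=\frac{\omega_0m+b(1+m)}{\Omega}.
\tag{7}
$$

*Theorem.* Suppose that the band condition holds and $\theta<1$. Then:

(i) For $|\omega-\omega_0|\le b$, the mode equation of $\mathcal H_1$ reduces exactly to a Hermitian equation for the two guided bands. It has no radiation channel.

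(ii) There is a self-adjoint operator $\mathcal H'$ that leaves $\mathcal G$ invariant, equals $\mathcal H_1$ on $\mathcal G$, and satisfies

$$
\|\mathcal H-\mathcal H'\|_M\le\delta=\frac{(\omega_0+b)\,m(1+m)}{\sqrt{1-\theta^2}}\;e^{-\sigma(p_2-p_1)} .
\tag{8}
$$

The proof applies the exponential weights of Combes and Thomas [14] to the wave number, in the spirit of Ref. 15. Almost invariant subspaces are known for isolated bands of slowly modulated photonic crystals, with asymptotic error estimates [16]. Here the guided bands need not be isolated over the whole zone, and the error is explicit and exponentially small.

*Proof.* Let $\varphi(k)$ be zero for $p\le p_1$, equal to $\sigma(p-p_1)$ for $p_1<p\le p_2$, and equal to $\sigma(p_2-p_1)$ beyond. The bounded operator $e^\varphi$ commutes with $A$, $\Pi$, and $\Sigma$. Multiplication by $e^{i\xi\zeta}$ shifts $k$ by $\xi$, so

$$
e^\varphi se^{-\varphi}-s=\int\hat s(\xi)\,e^{i\xi\zeta}\left[e^{\varphi(k+\xi)-\varphi(k)}-1\right]d\xi .
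$$

The bracket has norm at most $e^{\sigma|\xi|}-1$. In particular, it cancels the singularity that a step produces in $\hat s$ at $\xi=0$. Hence $\|e^\varphi se^{-\varphi}\|\le\rho$. Summing the exponential series for $M$ gives

$$
\|e^\varphi(M-1)e^{-\varphi}\|\le m.
\tag{9}
$$

Since $|s|\le\rho$, we also have $\|M-1\|\le m$ and $(1+m)^{-1}\le M\le1+m$.

For (i), let $K$ project onto the part of the range of $\Pi$ where $|A-\omega_0|\ge\Omega$. Write

$$
A-\omega M=(A-\omega_0)-\left[\omega_0(M-1)+(\omega-\omega_0)M\right].
$$

The bracket has norm at most $\theta\Omega<\Omega$. Therefore $K(A-\omega M)K$ has a bounded Hermitian inverse on the range of $K$, and $Ku$ can be eliminated from $\Pi(A-\omega M)u=0$. The resulting Schur complement is Hermitian. It acts on the range of $\Pi-K$, which by the band condition contains only the guided bands. This proves (i).

For (ii), let $X$ be the supremum of $\|e^\varphi u\|$ over $u\in\mathcal G$ with $\|u\|_M=1$. It is finite because $\varphi$ is bounded. Each such $u$ satisfies $Au=\Pi M\mathcal H_1u$, or

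$$
(A-\omega_0)u=\omega_0\Pi(M-1)u+\Pi M(\mathcal H_1-\omega_0)u .
$$

The vector $(\mathcal H_1-\omega_0)u$ lies in $\mathcal G$ and has energy norm at most $b$. Let $\chi$ project onto $p_1<p\le p_2$. Applying $\chi e^\varphi$, and using the band condition and Eq. (9), we obtain

$$
\Omega\,\|\chi e^\varphi u\|\le[\omega_0m+b(1+m)]X=\theta\Omega X .
$$

The remaining part of $u$ lies where $\varphi=0$, and its squared norm is at most $1+m$. The two parts are orthogonal, so $X^2\le\theta^2X^2+1+m$. Thus

$$
X\le\sqrt{\frac{1+m}{1-\theta^2}} .
\tag{10}
$$

For the same $u$,

$$
(\mathcal H-\mathcal H_1)u=-M^{-1}(1-\Pi)(M-1)\mathcal H_1u .
\tag{11}
$$

On the range of $1-\Pi$ we have $\varphi=\sigma(p_2-p_1)$. Also, $\mathcal H_1u$ lies in $\mathcal G$ and has energy norm at most $\omega_0+b$. Equations (9)–(11) then give

$$
\|(\mathcal H-\mathcal H_1)u\|_M\le\sqrt{1+m}\;e^{-\sigma(p_2-p_1)}\,m\,(\omega_0+b)X\le\delta .
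$$

Finally, let $R=(\mathcal H-\mathcal H_1)P$, where $P$ is the energy-orthogonal projector onto $\mathcal G$. By Eq. (11), the range of $R$ is energy-orthogonal to $\mathcal G$. Hence $R^\dagger$ vanishes on $\mathcal G$ and $\|R+R^\dagger\|_M=\|R\|_M\le\delta$. The operator $\mathcal H'=\mathcal H-R-R^\dagger$ has all the stated properties. ∎

By Duhamel's formula, the evolutions generated by $\mathcal H$ and $\mathcal H'$ differ by at most $\delta t$. A photon in $\mathcal G$ therefore leaves it with probability at most $(\delta t)^2$. Its half-life against scattering exceeds $0.7/\delta$, which is longer than that of an exponential loss at rate $\delta$. In this sense, $Q_{sc}\ge\omega_0/\delta$.

We now evaluate the bound, using

$$
p_1=0.3\ \mu\text{m}^{-1},\qquad p_2=0.8\ \mu\text{m}^{-1},\qquad \Omega=0.018\,\omega_0,\qquad b=0.002\,\omega_0 .
\tag{12}
$$

Since $b<vq$, the right mirror is closed throughout the window. Three parts of the spectrum enter the band condition.

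First, the guided bands are $\omega-\omega_0\approx\pm v(p^2+q^2)^{1/2}$. Their detuning is $0.020\,\omega_0$ at $p_1$ and grows with $p$.

Second, the fiber has a bounded cross section and does not move the continuum edge. Adding dielectric lowers eigenfrequencies, so this edge lies no lower than the first band of slats filling all space. That band obeys

$$
\cos k\Lambda=\cos\phi_1\cos\phi_2-\tfrac12\left(n+n^{-1}\right)\sin\phi_1\sin\phi_2,
$$

with $\phi_1=0.8\,\omega\Lambda/c$ and $\phi_2=0.2\,n\omega\Lambda/c$. At $\omega=1.025\,\omega_0$, the right side is $-0.974$, which gives $p=0.90\ \mu\text{m}^{-1}$. The continuum is therefore above $1.025\,\omega_0$ for all $p\le p_2$.

Third, the next mode of the bare fiber, TE$_{01}$, lies near $1.09\,\omega_0$ at $p_2$ and higher at smaller $p$. The grating would have to lower it by about 7% to violate the condition, whereas it lowers the fundamental mode by about 1%. On these estimates, we adopt Eq. (12) as the band data of the uniform grating.

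For $L\ge2w$, the bracket in Eq. (1) is at most 1.1. This follows by bounding its two monotone terms on the intervals separated by $-\zeta/w=0$, 0.9, 1.7, 2.5, and 3. For $\xi\ne0$, their Fourier transforms have moduli $(w/2)\operatorname{sech}(2\sigma\xi)$ and $e^{-\sigma^2\xi^2/2}/(2\pi|\xi|)$. Taking $\sigma=\pi w/4$ also in Eq. (7), we find

$$
\frac{\rho}{s_0}\le1.1+\left(\frac8\pi\int_0^1\frac{dy}{1+y^4}-1\right)+\frac1\pi\int_0^\infty e^{-y^2/2}\,\frac{e^y-1}{y}\,dy<1.1+1.21+0.67 .
$$

Since $s_0<0.00456$, we have $\rho<0.0136$ and $\theta<0.8734$. Equation (8) becomes

$$
\delta<0.0286\,\omega_0\exp\left(-\frac{\pi w}{8\ \mu\text{m}}\right),\qquad w\ge44\ \mu\text{m}.
\tag{13}
$$

For $w=44\ \mu$m, this gives $\delta/2\pi<0.42$ MHz and $Q_{sc}>1.1\times10^9$ at a mode length of 59 $\mu$m. For large $w$, Eq. (3) gives $l\approx(\pi w/q)^{1/2}$. The bound on $Q_{sc}$ thus grows exponentially with the *square* of the mode length.

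To obtain the channeling efficiency, we couple a resonant two-level emitter to the field in the single-excitation sector. Adding the same emitter terms to $\mathcal H$ and $\mathcal H'$ leaves their difference unchanged. Under $\mathcal H'$, the cavity decays only into the port, so Eqs. (4) and (5) apply with $\kappa_{in}=\kappa$.

Put $\mu=(\kappa-\Gamma)/4g$, which lies between 0 and 1 in all cases below. By Eq. (4), the combination $c_1^2+c_2^2-2\mu c_1c_2$ equals $e^{-(\kappa+\Gamma)t/2}$. The excitation still stored at $t=20/\kappa$ is therefore at most $e^{-10}/(1-\mu)$. At that time, the true state differs from the state under $\mathcal H'$ by at most $20\delta/\kappa$. The triangle inequality, applied to the component outside the outgoing guided wave, gives

$$
1-\eta\le\left[\sqrt{1-\eta_0+\frac{e^{-10}}{1-\mu}}+\frac{20\,\delta}{\kappa}\right]^2 .
\tag{14}
$$

Table II lists the results. They include the finite-linewidth factor $\kappa/(\kappa+\Gamma)$, which is absent from the classical-dipole figures of Refs. 2–4.

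**Table II.** Performance of ideal one-sided cavities. Our entries follow from Eqs. (13) and (14) with the reduced values of $W$.

| Design | $\kappa/2\pi$ | $\Gamma/2\pi$ | $Q_{sc}$ | $\eta$ |
|---|---|---|---|---|
| Composite ONF [2] | 250 GHz | – | 8680 | 0.673 |
| Nanocapillary [3] | 253 GHz | – | 19354 | 0.80 |
| Slotted ONF [4] | – | – | 6388 | 0.86 |
| Eq. (1), $w=44\ \mu$m | 1 GHz | 5 MHz | $>1.1\times10^9$ | $>0.990$ |
| Eq. (1), $w=44\ \mu$m | 1 GHz | 1 MHz | $>1.1\times10^9$ | $>0.994$ |
| Eq. (1), $w=66\ \mu$m | 20 MHz | 1 kHz | $>6\times10^{12}$ | $>0.999$ |

It remains to terminate the grating. Ending the right mirror at $\zeta=5w$ adds a leakage rate of about $2vI(5w)/l<4\times10^{-5}\kappa$, which leaves the listed efficiencies unchanged. For $w=44\ \mu$m, the section $|\zeta|<5w$ contains about 1750 slats. It occupies 0.44 mm of the 2.5 mm waist used in Ref. 2.

On the left, the slats are gradually narrowed to zero at fixed period. The transmission of such a taper tends to unity with its length if the mode is propagating and guided in every intermediate grating [17]. Both conditions hold here because removing silica raises all eigenfrequencies. The lower stop-band edge stays above $\omega_0$. The mode index stays above the bare-fiber value of 1.25, while the continuum index stays below 1.14. The efficiency into the bare fiber therefore approaches the value in Table II as the taper is lengthened.

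The theorem is exact under the band condition, but Table II also rests on physical modeling. It uses the estimated band data of Eq. (12), the coupled-mode values of $l$ and $\kappa$, and Markovian background emission within the stated 50% allowance. It omits absorption and fabrication errors, which add a rate $\kappa_x$ to $\kappa$ in Eq. (5). Exceeding $\eta=0.90$ requires $\kappa_x/2\pi\lesssim1$ GHz, and retaining 0.99 requires the megahertz level. The measured loss in Ref. 2 exceeded its simulated value by 82 GHz, so fabrication would have to improve substantially. The design also needs a narrow-line emitter. That cost is unavoidable at this coupling strength: even with the value of $W$ in Ref. 2, Eq. (5) allows $\eta=0.99$ only for $\kappa/2\pi<16$ GHz.

In summary, we have proved an explicit exponential bound on the radiation loss of pitch-modulated dielectric waveguides and applied it to a one-sided composite cavity. With an unmodified silica ONF and a mode less than three times longer than in Ref. 2, the scattering-limited quality factor rises by five orders of magnitude. The calculated fraction of photons lost falls below 1%, compared with 33% in Ref. 2 and 14% in Ref. 4. Such a cavity may serve as an efficient in-fiber interface for atoms and other narrow-line emitters.

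All numerical values follow from the formulas above and the cited data.
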